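\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\z{\zeta}
\newcommand\Om{\Omega}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\renewcommand\L{\mathbb L}
\newcommand\wt{\widetilde}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\const{\operatorname{const}}
\newcommand\alde{{\al,\be,\ga,\de}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Large-$N$ limit of Macdonald-level beta ensembles]
{An elementary proof of the large-$N$ limit theorem for Macdonald-level
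beta ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Olshanski proved that the $(q,t)$-deformed hypergeometric $N$-particle
ensembles converge to point processes with infinitely many particles. We give
a short self-contained proof, for all $q,t\in(0,1)$ and all series of
parameters. It rests on one summation by parts and uses no orthogonal
polynomials, stochastic links, or analytic continuation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper contains a new proof of the main theorem of Olshanski \cite{Ols}.
The theorem concerns discrete log-gases on the real line whose pair interaction
depends on the Macdonald parameters $(q,t)$. It says that these gases have a
limit, with no rescaling of space, when the number of particles grows.

For $t=q$ the ensembles are determinantal, and the result is due to Gorin and
Olshanski \cite{GO}. For general $(q,t)$, the only proof we know is the one in
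\cite{Ols} and its companion \cite{Ols-GT}; the later work \cite{Ols-Markov}
takes the theorem from there. That proof shows that the ensembles are
consistent with certain stochastic links, and then applies a description of the
boundary of the resulting chain. It depends on Okounkov's $q$-integral
representation of Macdonald polynomials \cite{Ok-CM}, his binomial formula for
Koornwinder polynomials \cite{Ok-TG}, and the theory of multivariable big
$q$-Jacobi polynomials \cite{St}, \cite{StK}.

We work directly with the weights. The only outside results we need are the
theorems of Stone--Weierstrass and Prokhorov and the basic properties of weak
convergence and of symmetric functions.

\subsection{The model}

The definitions are those of \cite[sections 5 and 6.2]{Ols}. Fix $q\in(0,1)$,
$t=q^\tau$ with $\tau>0$, and real numbers $\z_-<0<\z_+$. We write
$$
(u)_\infty:=\prod_{j\ge0}(1-uq^j), \qquad \theta(u):=(u)_\infty(q/u)_\infty .
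$$

\subsubsection{Configurations}\label{sect1.1.1}

A \emph{configuration} is a set $X=X^+\cup X^-\subset\R\setminus\{0\}$, where
\begin{equation}\label{eq1.X}
X^\pm=\{\z_\pm q^{-n^\pm_i}t^{i-1}: i=1,2,\dots\},
\qquad n^\pm_1\ge n^\pm_2\ge\cdots,
\end{equation}
and each of the two integer sequences is empty, finite, or infinite. Let
$\wt\Om$ be the set of all configurations, and let $\Om_N$ consist of those
with $N$ particles, $0\le N\le\infty$. By \eqref{eq1.X},
\begin{equation}\label{eq1.sparse}
\sum_{y\in X,\ |y|\le r}|y|\le\frac{2r}{1-t}, \qquad
|x-y|\ge(1-t)\max(|x|,|y|) \quad \text{for distinct $x,y\in X$}.
\end{equation}

The distance between two distinct configurations is the largest modulus of a
point in their symmetric difference. This metric defines the topology used in
\cite{Ols}: the open ball $U_\eps(X)$ consists of the configurations that agree
with $X$ outside $(-\eps,\eps)$.

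A \emph{box} is an interval $I=[r_-,r_+]$ with $r_\pm\in\z_\pm q^\Z$. We write
$\wt\Om[I]$ and $\Om_N[I]$ for the sets of configurations from $\wt\Om$ and
$\Om_N$ that lie in $I$. The space $\wt\Om[I]$ is compact. Indeed, only
finitely many patterns can occur in $I\setminus(-\eps,\eps)$, so the diagonal
argument applies.

\subsubsection{Weights}

Put
$$
v(x,y):=|x|^{2\tau}\Bigl(1-\frac yx\Bigr)
\frac{(qt^{-1}y/x)_\infty}{(ty/x)_\infty}, \qquad
V(X):=\prod_{\{x,y\}\subset X}v(x,y).
$$
Each pair of distinct particles is counted once. If their signs agree, the
first argument of $v$ is the particle of larger modulus; otherwise it is the
positive one. Next, put
$$
\psi(u):=|u|^{2\tau-1}\frac{\theta(tu)}{\theta(t/u)} \quad (u<0), \qquad
C_N(k):=\prod_{i=1}^k\prod_{j=1}^{N-i}\psi(\z_-\z_+^{-1}t^{j-i}).
$$
The quantities $V(X)$, $\psi(u)$, and $C_N(k)$ are strictly positive.

Throughout the paper,
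$$
s:=t^{N-1}.
$$
Given nonzero complex numbers $\alde$, the weight of $X\in\Om_N$ is
\begin{equation}\label{eq1.M}
\begin{gathered}
\wt M_N(X):=\rho(X)\prod_{x\in X}|x|, \\
\rho(X):=C_N(|X^+|)\,V(X)\prod_{x\in X}
\frac{(\al x)_\infty(\be x)_\infty}{(\ga x/s)_\infty(\de x/s)_\infty}.
\end{gathered}
\end{equation}
This is the weight of \cite[Definition 6.1]{Ols} without the constant factor
$(1-q)^N$. The \emph{hypergeometric measure} is $M_N:=\wt M_N/Z_N$, where $Z_N$
is the total weight of $\Om_N$. We denote expectation under $M_N$ by $\E_N$.

\subsubsection{Parameters}

We assume that the polynomials
$$
P(x):=(1-\al x)(1-\be x), \qquad Q(x):=(1-\ga x)(1-\de x)
$$
have real coefficients and that the following three conditions hold.

\begin{itemize}
\item[(A1)] $Q>0$ on the closure $\L$ of the set $\{\z_\pm q^mt^n: m,n\in\Z\}$.

\item[(A2)] There is an interval $I_*$, which is a box or an increasing union
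of boxes, such that the function
$$
G_{\al,\be}(X):=\prod_{x\in X}(\al x)_\infty(\be x)_\infty, \qquad X\in\wt\Om,
$$
is strictly positive for $X\subset I_*$ and is zero otherwise.

\item[(A3)] $\al\be<\ga\de q$.
\end{itemize}

By (A1) we have $\ga\de>0$. By (A1) and (A2), the weights \eqref{eq1.M} are
nonnegative and not all zero.

These conditions cover the two series of \cite[section 6.2]{Ols}. In both of
them $\ga=\bar\de\in\C\setminus\R$, so that (A1) holds.

$\bullet$ In the \emph{principal series}, $\al=\bar\be\in\C\setminus\R$ and
$\al\be<\ga\de q$. Here $I_*=\R$.

$\bullet$ In the \emph{degenerate series}, $\al\in\z_+^{-1}q^\Z$ and
$\be\in\z_-^{-1}q^\Z$. Here $\al\be<0$ and $I_*=[q/\be,q/\al]$: if
$X\not\subset I_*$, then the outermost particle of $X^+$ or of $X^-$ is a zero
of $(\al x)_\infty(\be x)_\infty$.

\subsection{The main result}

\begin{theorem}\label{thm1.A}
Assume {\rm(A1)--(A3)}. Then $Z_N<\infty$ for every $N$. As $N\to\infty$, the
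measures $M_N$ converge weakly on $\wt\Om$ to a probability measure $M_\infty$,
and $M_\infty(\Om_\infty)=1$.
\end{theorem}

For the principal and degenerate series this is \cite[Theorem 6.5]{Ols}. The
introduction of \cite{Ols} also states a version for integer $\tau$ and
arbitrary admissible parameters, including the complementary series. We check
in subsection \ref{sect6.1} that Theorem \ref{thm1.A} contains this version as
well.

\subsection{Method of proof}

The argument uses two identities for the weights. One gives the change of the
weight when a particle moves from $x$ to $qx$. The other says that $\rho$ is
continuous when a particle crosses the origin. There are three steps.

(1) In the degenerate series, summation by parts gives a triangular recursion
for the averages of monomial symmetric functions. Its diagonal coefficients are
positive constants, and the other coefficients are polynomials in $s$. So the
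averages are polynomials in $s$, and they converge because $s\to0$.

(2) Moving particles inwards shows that the sequence $\{M_N\}$ is tight. Moving
one particle outwards shows that a limit cannot charge a finite configuration.

(3) Conditioned on a box, $M_N$ becomes a degenerate series measure multiplied
by a continuous function \emph{that does not depend on $N$}. The general case
therefore follows from (1) and (2).

\subsection{Comments on earlier work}

1. The degenerate series weights, including the constants $C_N(k)$, are due to
Stokman \cite{St}. Properties of the kind stated in Lemmas \ref{lemma2.A} and
\ref{lemma2.B}, together with $q$-partial integration, underlie his proof that
a second order $q$-difference operator is symmetric. We need only a first order
identity, and we prove it from scratch.

2. Recursions obtained by integration by parts in Selberg-type integrals go
back to Aomoto \cite{Ao}; for two-sided $q$-integrals see Kadell \cite{Kad} and
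Ito--Forrester \cite{IF}. Lemma \ref{lemma3.A} is a loop equation of this kind,
related to the Nekrasov equations of \cite{BGG}. Zenkevich \cite{Zen} used such
equations to compute $q$-Selberg averages. Lodin, Popolitov, Shakirov, and
Zabzine \cite{LPSZ} solved them recursively for the $(q,t)$-Gaussian model.
Their ``additional constraint'' corresponds to our case $d=1$, and the formula
for $T_{-1}$ below appears in their paper. Closed formulas for averages in
related models are proved in \cite{BF}, \cite{CM}.

3. The leading term argument in Lemma \ref{lemma3.B} is the usual one for
Macdonald's difference operators \cite[ch.~VI, sect.~3]{Mac}. The passage from
moments to measures by the Stone--Weierstrass theorem is also used in
\cite{Ols}, \cite{Ols-Markov}.

4. Our contribution is the observation that this recursion stays nonsingular at
$N=\infty$, so that it can replace the stochastic links and their boundary,
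together with steps (2) and (3).

\subsection{Organization of the paper}

The two identities are proved in section \ref{sect2}. Steps (1), (2), and (3)
occupy sections \ref{sect3}, \ref{sect4}, and \ref{sect5}, respectively.
Section \ref{sect6} compares our hypotheses and conclusions with those of
\cite{Ols}.

\section{Local properties of the weights}\label{sect2}

We abbreviate $Y\cup\{x\}$ to $Y\cup x$ and $X\setminus\{x\}$ to
$X\setminus x$, and we set
$$
Q_s(x):=s^2Q(x/s)=(s-\ga x)(s-\de x), \qquad
B_u(x;Y):=\prod_{y\in Y}\frac{x-uy}{x-y}.
$$

\subsection{Moving one particle}

A \emph{move} $Y\cup x\to Y\cup qx$ in $\Om_N$ consists in decreasing one of
the integers $n_i^\pm$ in \eqref{eq1.X} by $1$, in such a way that the sequence
remains weakly decreasing. A move preserves the order of the particles. If
$Y\cup x\in\Om_N$ and $|Y|=N-1$, then \eqref{eq1.X} shows that
\begin{equation}\label{eq2.moves}
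\begin{aligned}
Y\cup x\to Y\cup qx \quad &\text{is a move unless } tx\in Y,\\
Y\cup q^{-1}x\to Y\cup x \quad &\text{is a move unless } x/t\in Y.
\end{aligned}
\end{equation}
In the first exceptional case $B_{1/t}(x;Y)=0$, and in the second
$B_t(x;Y)=0$.

\begin{lemma}\label{lemma2.A}
For every move $Y\cup x\to Y\cup qx$ in $\Om_N$,
\begin{equation}\label{eq2.balance}
\rho(Y\cup x)\,Q_s(x)\,B_{1/t}(x;Y)=\rho(Y\cup qx)\,P(x)\,B_t(qx;Y).
\end{equation}
Equivalently,
\begin{equation}\label{eq2.ratio}
\wt M_N(Y\cup x)=\wt M_N(Y\cup qx)\;w(x)\prod_{y\in Y}\phi(y/x),
\end{equation}
where
$$
w(x):=\frac{P(x)}{qQ_s(x)}, \qquad
\phi(u):=\frac{1-u}{1-u/t}\cdot\frac{q-tu}{q-u}.
$$
\end{lemma}

\begin{proof}
Let $y\in Y$ and $u=y/x$. We use $(z)_\infty=(1-z)(qz)_\infty$. Depending on
the order of the arguments, the ratio of the pair factors before and after the
move is one of
\begin{align*}
\frac{v(x,y)}{v(qx,y)}&=\frac{(1-u)(1-tu/q)}{t^2(1-u/q)(1-u/t)}, &
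\frac{v(y,x)}{v(y,qx)}&=\frac{(u-1)(u-q/t)}{(u-q)(u-t)}.
\end{align*}
Both expressions equal $t^{-2}\phi(u)$. Hence
$$
\frac{V(Y\cup x)}{V(Y\cup qx)}=s^{-2}\prod_{y\in Y}\phi(y/x)
=s^{-2}\,\frac{B_t(qx;Y)}{B_{1/t}(x;Y)}.
$$
The one-particle factor of $\rho$ at $x$ is $P(x)/Q(x/s)$ times that at $qx$,
and the constant $C_N$ does not change.
\end{proof}

\subsection{Crossing the origin}

The definitions of $v$ and $\psi$ and the identity $\theta(qu)=-\theta(u)/u$
give
\begin{equation}\label{eq2.psi}
v(y,x)=\psi(y/x)\,v(x,y) \quad \text{for $xy<0$}, \qquad \psi(qu)=\psi(u).
\end{equation}

\begin{lemma}\label{lemma2.B}
Let $Y\in\Om_{N-1}$ have $k$ positive and $l$ negative particles. Then
$\rho(Y\cup x)$ has the same finite limit as $x\to0$ along $\z_+t^kq^\Z$ and
along $\z_-t^lq^\Z$.
\end{lemma}

\begin{proof}
For small $x$ in either progression we have $Y\cup x\in\Om_N$. As $x\to0$, the
one-particle factor at $x$ tends to $1$, and $v(y,x)\to|y|^{2\tau}$.

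If $x<0$, then all pair factors involving $x$ have the form $v(y,x)$, and the
constant is $C_N(k)$. If $x>0$, then the constant is $C_N(k+1)$, and each
negative particle $y_j\in\z_-t^{j-1}q^\Z$ contributes
$v(x,y_j)=v(y_j,x)/\psi(y_j/x)$ in place of $v(y_j,x)$. These two changes
cancel, because by \eqref{eq2.psi}
\[
\prod_{j=1}^l\psi(y_j/x)=\prod_{j=1}^{N-k-1}\psi(\z_-\z_+^{-1}t^{j-k-1})
=\frac{C_N(k+1)}{C_N(k)}. \qedhere
\]
\end{proof}

\subsection{Summability in a box}

\begin{lemma}\label{lemma2.C}
Fix $N$ and a box $I$. On $\Om_N[I]$, the function $\rho$ is bounded and the
function $\prod_{x\in X}|x|^{1/2}$ is summable. In particular, $\Om_N[I]$ has
finite total weight.
\end{lemma}

\begin{proof}
The denominator $\prod_{j\ge0}Q(q^jx/s)$ in \eqref{eq1.M} is continuous and
positive on the compact set $\L\cap I$, so the one-particle factors are
bounded. A pair factor $v(x,y)$ with $|y|\le|x|$ is bounded because
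$y/x\in[-1,t]$. If $|y|>|x|$, then $xy<0$, and \eqref{eq2.psi} lets us exchange
the arguments: $\psi$ is positive, continuous, and $q$-periodic, so $1/\psi$ is
bounded. The second claim holds because all particles lie in $I$ and in one of
the progressions $\z_\pm t^iq^\Z$, $0\le i<N$.
\end{proof}

\section{Degenerate series: convergence of moments}\label{sect3}

In this section $\al\in\z_+^{-1}q^\Z$, $\be\in\z_-^{-1}q^\Z$, and $(\ga,\de)$
is any pair satisfying (A1). Thus $\al\be<0<\ga\de$, and all $M_N$ are
concentrated on $\wt\Om[I_*]$, where $I_*=[q/\be,q/\al]$.

Let $\Sym$ be the algebra of symmetric functions over $\R$, let $p_k$ be the
power sums, and let $m_\la$ be the monomial symmetric functions. We evaluate
them on configurations by the rule $p_k(X)=\sum_{x\in X}x^k$.

\begin{proposition}\label{prop3.A}
For each $f\in\Sym$ there is a polynomial $\pi_f$ such that
$\E_Nf=\pi_f(t^{N-1})$ for all $N\ge1$.
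\end{proposition}

The proof needs two lemmas. Given a nonempty partition $\la$, write $d:=\la_1$
and $\mu:=(\la_2,\la_3,\dots)$, and define a function on $\Om_N$ by
\begin{multline}\label{eq3.F}
F_\la(X):=\sum_{x\in X}x^{d-2}\,m_\mu(X\setminus x)\\
\times\Bigl\{Q_s(x)B_{1/t}(x;X\setminus x)
-q^{1-d}P(x/q)B_t(x;X\setminus x)\Bigr\}.
\end{multline}

\subsection{Summation by parts}

\begin{lemma}\label{lemma3.A}
$\E_NF_\la=0$.
\end{lemma}

\begin{proof}
We write $Z_N\E_NF_\la$ as a sum over pairs $(Y,x)$ with $|Y|=N-1$ and
$Y\cup x\in\Om_N[I_*]$.

First we check that this sum converges absolutely; here $N$ is fixed. The
factors of $B_t$ and $B_{1/t}$ are bounded by \eqref{eq1.sparse}, so for
$d\ge2$ the summand in \eqref{eq3.F} is bounded. For $d=1$, up to a bounded
term, it is $m_\mu(Y)$ times
$$
\frac{s^2B_{1/t}(x;Y)-B_t(x;Y)}x
=\frac sx\Biggl(\prod_{y\in Y}\frac{tx-y}{x-y}
-\prod_{y\in Y}\frac{x/t-y}{x-y}\Biggr).
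$$
Each fraction in these products is bounded and equals $1+O(|x|/|x-y|)$. By
\eqref{eq1.sparse}, the whole expression is
$O\bigl(\sum_{y\in Y}|xy|^{-1/2}\bigr)$. In both cases the summand times
$\wt M_N(X)$ is $O\bigl(\rho(X)\prod_{z\in X}|z|^{1/2}\bigr)$, which is
summable by Lemma \ref{lemma2.C}.

We may therefore fix $Y$ and sum over $x$. For real $x\ne0$ put
$$
J(x):=x^{d-1}\rho(Y\cup x)\,Q_s(x)\,B_{1/t}(x;Y).
$$
We claim that
$$
J(x/q)=(x/q)^{d-1}\rho(Y\cup x)\,P(x/q)\,B_t(x;Y).
$$
In both formulas the right-hand side is read as $0$ if $Y\cup x\notin\Om_N$.
If either side of the claimed equality is nonzero, then
$Y\cup q^{-1}x\to Y\cup x$ is a move by \eqref{eq2.moves}, and the equality is
\eqref{eq2.balance}. This proves the claim. It follows that the contribution of
$Y$ is
$$
m_\mu(Y)\prod_{y\in Y}|y|\cdot\sum_{x\ne0}\sgn(x)\bigl(J(x)-J(x/q)\bigr).
$$

The function $J$ vanishes outside $I_*$ and is supported on finitely many
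progressions $\xi q^\Z$. On each of them the sum telescopes to
$\sgn(\xi)\lim_{m\to+\infty}J(\xi q^m)$. If $Y\cup x\in\Om_N$ and $x$ is
closer to $0$ than all points of $Y$, then $Y\in\Om_{N-1}$ and $x$ lies in one
of the two progressions of Lemma \ref{lemma2.B}. So only these two progressions
can contribute. They have opposite signs. The two limits of $J$ agree, by that
lemma and because the other factors of $J$ are continuous at $0$. Hence the
contribution of $Y$ is zero.
\end{proof}

\subsection{Triangularity}

We write $\nu\prec\la$ if $|\nu|<|\la|$, or if $|\nu|=|\la|$ and $\nu$ is
lexicographically smaller than $\la$. Each $\la$ has finitely many
predecessors.

\begin{lemma}\label{lemma3.B}
There are a number $c_\la>0$ and polynomials $c_{\la\nu}$, none of which
depends on $N$, such that on every $\Om_N$
$$
F_\la=c_\la m_\la+\sum_{\nu\prec\la}c_{\la\nu}(s)\,m_\nu .
$$
\end{lemma}

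\begin{proof}
For $u=t^{\pm1}$ put $T_k(u):=\sum_{x\in X}x^kB_u(x;X\setminus x)$. Consider
the partial fraction decomposition
$$
\prod_{x\in X}\frac{1-uxz}{1-xz}
=u^N+(1-u)\sum_{x\in X}\frac{B_u(x;X\setminus x)}{1-xz}.
$$
Its expansion at $z=0$ shows that $T_0(u)=(1-u^N)/(1-u)$, and that for $k\ge1$
the function $T_k(u)$ is a homogeneous element of $\Sym$ of degree $k$,
independent of $N$. Its expansion at $z=\infty$ gives
$T_{-1}(u)=u^{N-1}\sum_{x\in X}x^{-1}$. In particular,
\begin{equation}\label{eq3.T}
s\,T_0(1/t)=T_0(t)=\frac{1-ts}{1-t}, \qquad s^2\,T_{-1}(1/t)=T_{-1}(t).
\end{equation}

Since $p_k(X\setminus x)=p_k(X)-x^k$, we can write
$m_\mu(X\setminus x)=\sum_{j=0}^{|\mu|}x^jf_j(X)$, where $f_j\in\Sym$ is
homogeneous of degree $|\mu|-j$. Then
\begin{multline*}
F_\la=\sum_{k=d}^{|\la|}f_{k-d}\Bigl\{
s^2T_{k-2}(1/t)-s(\ga+\de)T_{k-1}(1/t)+\ga\de\,T_k(1/t)\\
-q^{1-d}T_{k-2}(t)+q^{-d}(\al+\be)T_{k-1}(t)-q^{-d-1}\al\be\,T_k(t)\Bigr\}.
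\end{multline*}
The index $-1$ occurs only for $k=d=1$, and then the two terms containing it
cancel by \eqref{eq3.T}. The quantity $T_0(1/t)$ always comes with a factor
$s$. So $F_\la$ is a symmetric function of degree at most $|\la|$, whose
coefficients are polynomials in $s$ that do not depend on $N$. Its component of
degree $|\la|$ does not involve $s$ and equals
$$
\ga\de\,H(1/t)-q^{-d-1}\al\be\,H(t), \qquad
H(u):=\sum_{x\in X}x^d\,m_\mu(X\setminus x)\,B_u(x;X\setminus x).
$$

To find the leading term of $H(u)\in\Sym$, let $X$ consist of independent
variables $x_1,\dots,x_{|\la|}$, and expand $B_u(x_i;X\setminus x_i)$ as a
power series in the ratios $x_{j+1}/x_j$. The constant term is $u^{i-1}$, and
multiplication by any of these ratios lowers a monomial in the lexicographic
order. All monomials of $x_i^d\,m_\mu(X\setminus x_i)$ are rearrangements of
$x^\la$, and $x^\la$ itself occurs, with coefficient $1$, exactly when
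$\la_i=d$. Hence the leading term of $H(u)$ is
$\bigl(\sum_{i:\,\la_i=d}u^{i-1}\bigr)x^\la$. This gives the required
expansion with
$$
c_\la=\sum_{i:\,\la_i=d}\bigl(\ga\de\,t^{1-i}-\al\be\,q^{-d-1}t^{i-1}\bigr).
$$
This number is positive because $\al\be<0<\ga\de$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Proposition \ref{prop3.A}]
By the two lemmas,
\begin{equation}\label{eq3.rec}
\E_Nm_\la=-c_\la^{-1}\sum_{\nu\prec\la}c_{\la\nu}(s)\,\E_Nm_\nu
\qquad (\la\ne\varnothing).
\end{equation}
Since $\E_Nm_\varnothing=1$, the claim follows by induction on $\la$ and
linearity.
\end{proof}

\begin{corollary}\label{cor3.A}
The measures $M_N$ converge weakly to a probability measure on $\wt\Om[I_*]$.
\end{corollary}

\begin{proof}
By \eqref{eq1.sparse}, the power sums are continuous on the compact space
$\wt\Om[I_*]$. They separate points, because they determine the entire function
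$\prod_{x\in X}(1-xz)$. By the Stone--Weierstrass theorem, $\Sym$ is dense in
the space of continuous functions. For $f\in\Sym$ we have
$\E_Nf\to\pi_f(0)$, so $\E_Nf$ converges for every continuous $f$.
\end{proof}

\section{Estimates uniform in $N$}\label{sect4}

We return to general parameters satisfying (A1)--(A3). No constant in this
section depends on $N$.

\subsection{The cost of a move}

We estimate the factors in \eqref{eq2.ratio}. In any move, the ratio $u=y/x$
lies in $(-\infty,qt]\cup[1/t,\infty)$. On this set $\phi$ is smooth and
positive, with $\phi(0)=1$ and $\phi(\pm\infty)=t^2$. Moreover, each of the two
fractions in its definition lies in $(0,1]$ for $u<0$ and in $(0,t]$ for
$u\ge1/t$. Hence, for some $c_0>0$,
\begin{equation}\label{eq4.phi}
\begin{gathered}
|\log\phi(u)|\le c_0\min(1,|u|),\\
\phi(u)\le1 \quad (u<0), \qquad \phi(u)\le t^2 \quad (u\ge1/t).
\end{gathered}
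\end{equation}

By (A1), the ratio $Q(x)/(1+x^2)$ lies between two positive constants on $\L$.
Since $s^{-1}\L=\L$, there is $c_1>0$ such that
\begin{equation}\label{eq4.Q}
c_1^{-1}(s^2+x^2)\le Q_s(x)\le c_1(s^2+x^2), \qquad x\in\L.
\end{equation}

\subsection{Particles do not escape to infinity}

\begin{proposition}\label{prop4.A}
We have $Z_N<\infty$. For each $\eps>0$ there is a box $I$ such that
$M_N(\wt\Om[I])\ge1-\eps$ for all $N$.
\end{proposition}

\begin{proof}
As $|x|\to\infty$, the function $w(x)$ tends to $\al\be/(\ga\de q)<1$,
uniformly in $s\in(0,1]$. So there is $\eta\in(0,1)$ such that $w(x)\le\eta$
for all large $|x|$ and all $N$. Put $K:=\exp\frac{c_0}{(1-q)(1-t)}$. By
\eqref{eq4.Q}, for $x\in\L$ with $|x|\ge Rt^{i-1}$ we have
$$
t^{2i-2}w(x)\le\const\cdot\, t^{2i-2}(1+x^{-2})
\le\const\cdot\,(t^{2i-2}+R^{-2}).
$$
Choosing first $i_0$ and then $R$ large enough, we obtain
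\begin{equation}\label{eq4.w}
t^{2i-2}w(x)\le\eta_i:=
\begin{cases}\eta, & i\le i_0,\\ \eta/K, & i>i_0,\end{cases}
\qquad \text{for $x\in\L$, $|x|\ge Rt^{i-1}$}.
\end{equation}
Fix an integer $n_0$ such that the box $I_0:=[\z_-q^{-n_0},\z_+q^{-n_0}]$
contains $[-R,R]$.

Given $X\in\Om_N$, let $X^\circ\in\Om_N[I_0]$ be obtained by replacing each
$n_i^\pm$ with $\min(n_i^\pm,n_0)$. The excesses
$\ka_i^\pm:=\max(n_i^\pm-n_0,0)$ form two partitions, and $X$ is determined by
the triple $(X^\circ,\ka^+,\ka^-)$. We claim that
\begin{equation}\label{eq4.excess}
\wt M_N(X)\le K^{2i_0}\,\eta^{|\ka^+|+|\ka^-|}\,\wt M_N(X^\circ).
\end{equation}

To see this, we pass from $X$ to $X^\circ$ by moves. On each half-line we treat
the particles in the order of decreasing $i$. The $i$th particle moves
successively from the points $x=\z_\pm q^{-n_0-m}t^{i-1}$, where
$m=\ka_i^\pm,\dots,1$. By \eqref{eq4.phi}, the other particles contribute to
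\eqref{eq2.ratio} as follows.

$\bullet$ Those on the opposite half-line give at most $1$.

$\bullet$ The $i-1$ outer particles on the same half-line give at most
$t^{2i-2}$ per move.

$\bullet$ The particle $y$ with number $i+j$ on the same half-line satisfies
$y/x\le q^mt^j$. So the inner particles give at most
$\exp\bigl(c_0\sum_{m,j\ge1}q^mt^j\bigr)\le K$ over all $\ka_i^\pm$ moves
together.

By \eqref{eq4.w}, the weight before these moves is thus at most
$K\eta_i^{\ka_i^\pm}$ times the weight after them. If $i>i_0$ and
$\ka_i^\pm\ge1$, this factor is at most $\eta^{\ka_i^\pm}$. Multiplying over
the particles that move, we get \eqref{eq4.excess}.

The sum of $\eta^{|\ka|}$ over all partitions is
$\prod_{k\ge1}(1-\eta^k)^{-1}<\infty$. The total weight of $\Om_N[I_0]$ is
finite by Lemma \ref{lemma2.C}, so \eqref{eq4.excess} gives $Z_N<\infty$. That
total weight is also at most $Z_N$. Hence, for $r=1,2,\dots$,
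$$
M_N\{X\not\subset q^{-r}I_0\}\le K^{2i_0}
\sum_{\max(\ka_1^+,\,\ka_1^-)>r}\eta^{|\ka^+|+|\ka^-|}.
$$
The right-hand side does not depend on $N$ and tends to $0$ as $r\to\infty$.
\end{proof}

\subsection{Particles do not collapse to the origin}

\begin{proposition}\label{prop4.B}
For each finite configuration $X_0$ there are $C,\eps_0>0$ such that
$$
M_N(U_\eps(X_0))\le C(s^2+\eps^2)
\qquad \text{for all $N>|X_0|$ and $0<\eps<\eps_0$}.
$$
\end{proposition}

\begin{proof}
Choose $\eps_0$ so that $\eps_0<t|y|$ for all $y\in X_0$, and $P(x)\ge\frac12$
for $|x|\le\eps_0/q$. A configuration $X\in\Om_N\cap U_\eps(X_0)$ is the union
of $X_0$ and a nonempty subset of $(-\eps,\eps)$. Choose a point of largest
modulus in this subset, denote it by $qx$, and write $X=Y\cup qx$. Then
$qx/t\notin Y$, so $X':=Y\cup x\to X$ is a move by \eqref{eq2.moves}. The map
$X\mapsto X'$ is injective, because $x$ is the unique point of largest modulus
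in $X'\setminus X_0$.

By \eqref{eq4.Q}, we have $w(x)\ge c/(s^2+\eps^2)$ with a constant $c>0$. By
\eqref{eq4.phi} and \eqref{eq1.sparse},
$$
\sum_{y\in Y}|\log\phi(y/x)|\le c_0\Bigl(|X_0|+\frac2{1-t}\Bigr).
$$
Now \eqref{eq2.ratio} gives $M_N(X)\le C(s^2+\eps^2)M_N(X')$, and it remains to
sum over $X$.
\end{proof}

\section{Proof of the main result}\label{sect5}

\begin{proof}[Proof of Theorem \ref{thm1.A}]
Let $I=[q/b,q/a]$ be a box contained in $I_*$. The quadruple $(a,b,\ga,\de)$
satisfies the assumptions of section \ref{sect3}; denote the corresponding
expectations by $\E^I_N$. By \eqref{eq1.M}, on $\Om_N[I]$ the weights for
$(\alde)$ are the weights for $(a,b,\ga,\de)$ multiplied by
$$
D(X):=G_{\al,\be}(X)/G_{a,b}(X).
$$
This function does not depend on $N$. It is strictly positive on $\wt\Om[I]$ by
(A2). It is also continuous there, because by \eqref{eq1.sparse} the particles
in $(-\eps,\eps)$ contribute a factor $1+O(\eps)$.

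Let $f$ be a bounded continuous function on $\wt\Om$. Then
$$
\E_N[f\mid X\subset I]=\frac{\E_N^I[fD]}{\E_N^I[D]}.
$$
By Corollary \ref{cor3.A}, the numerator and the denominator converge, and the
limit of the denominator is positive. On the other hand,
$$
\bigl|\E_Nf-\E_N[f\mid X\subset I]\bigr|
\le2\sup|f|\cdot M_N\{X\not\subset I\}.
$$
By Proposition \ref{prop4.A}, a suitable choice of $I$ makes the right-hand
side arbitrarily small, uniformly in $N$. (We may intersect the box from that
proposition with $I_*$, since $X\subset I_*$ almost surely.) Therefore $\E_Nf$
is a Cauchy sequence.

Proposition \ref{prop4.A} also shows that $\{M_N\}$ is tight. By Prokhorov's
theorem, some subsequence converges weakly to a probability measure $M_\infty$.
Since every sequence $\E_Nf$ converges, the whole sequence $M_N$ converges to
$M_\infty$.

Finally, let $X_0$ be a finite configuration. The ball $U_\eps(X_0)$ is open,
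so for small $\eps$ Proposition \ref{prop4.B} gives
$$
M_\infty(\{X_0\})\le\liminf_{N\to\infty}M_N(U_\eps(X_0))\le C\eps^2.
$$
Thus $M_\infty(\{X_0\})=0$. There are only countably many finite
configurations, and so $M_\infty(\Om_\infty)=1$.
\end{proof}

\section{Concluding remarks}\label{sect6}

\subsection{Admissible parameters for integer $\tau$}\label{sect6.1}

Let $\tau$ be a positive integer. Put $L:=\z_+q^\Z\cup\z_-q^\Z$, so that
$\L=L\cup\{0\}$, and
$$
g(x):=(\al x)_\infty(\be x)_\infty, \qquad h(x):=(\ga x)_\infty(\de x)_\infty.
$$
In \cite[section 1.1]{Ols}, a quadruple of nonzero complex numbers is called
\emph{admissible} if $h$ has no zeros on $L$ and, for every $N$, one has
$g(x)/h(t^{1-N}x)\ge0$ on $L$ and $Z_N<\infty$.

\begin{proposition}
For an admissible quadruple, $P$ and $Q$ have real coefficients and
{\rm(A1)--(A3)} hold.
\end{proposition}

\begin{proof}
The function $\log\bigl(g(x)/h(t^{1-N}x)\bigr)$ is analytic near $0$ and real
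at all small $x\in L$. So its Taylor coefficients
$$
\frac{(\ga^k+\de^k)t^{k(1-N)}-(\al^k+\be^k)}{k(1-q^k)}, \qquad k\ge1,
$$
are real for every $N$. Taking $k=1,2$ and $N=1,2$, we see that $P$ and $Q$
have real coefficients.

Let $y\in L$. For large $N$, the point $x=t^{N-1}y\in L$ satisfies $g(x)>0$,
and therefore $h(y)>0$. So $Q(y)=h(y)/h(qy)>0$, which gives (A1). It also
follows that $g\ge0$ on $L$. Since $g(x)=P(x)g(qx)$, a zero of $g$ at $qx$
forces a zero at $x$, and this gives (A2).

If $I_*$ is bounded, then $P$ has a root of each sign, so $\al\be<0$ and (A3)
holds. Otherwise, along an unbounded half of $L\cap I_*$,
$$
\frac{\wt M_1(\{x\})}{\wt M_1(\{qx\})}=\frac{\al\be}{\ga\de q}+O(|x|^{-1}).
$$
If (A3) failed, these positive weights would not tend to $0$, contrary to
$Z_1<\infty$.
\end{proof}

\subsection{Moments of the limit measure}

In the degenerate series, the recursion \eqref{eq3.rec} at $s=0$ computes the
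average of every symmetric function under $M_\infty$, and so characterizes this
measure. For finite $N$, its first instance is
$$
\E_N\,p_1=\frac{1-t^N}{1-t}\cdot
\frac{\ga+\de-(\al+\be)q^{-1}}{\ga\de-\al\be q^{-2}}.
$$

\subsection{Coherency}

On the way to the limit theorem, \cite{Ols} obtains results of independent
interest: the measures $M_N$ form a coherent system, and the big $q$-Jacobi
polynomials have a stable expansion in Macdonald polynomials. We neither use
nor reprove these results. Proposition \ref{prop3.A} can also be deduced from
coherency; the argument above shows that this weaker statement is enough for
the limit transition.

\begin{thebibliography}{99}

\bibitem{Ao} K. Aomoto, \emph{Jacobi polynomials associated with Selberg
integrals}. SIAM J. Math. Anal. \textbf{18} (1987), 545--549.

\bibitem{BGG} A. Borodin, V. Gorin, and A. Guionnet, \emph{Gaussian asymptotics
of discrete $\beta$-ensembles}. Publ. Math. IH\'ES \textbf{125} (2017), 1--78;
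arXiv:1505.03760.

\bibitem{BF} S.-S. Byun and P. J. Forrester, \emph{On the superintegrability of
the Gaussian $\beta$ ensemble and its $(q,t)$ generalisation}.
arXiv:2505.12927.

\bibitem{CM} L. Cassia and V. Mishnyakov, \emph{Superintegrability of
$q,t$-matrix models and quantum toroidal algebra recursions}. arXiv:2510.17360.

\bibitem{GO} V. Gorin and G. Olshanski, \emph{A quantization of the harmonic
analysis on the infinite-dimensional unitary group}. J. Funct. Anal.
\textbf{270} (2016), 375--418.

\bibitem{IF} M. Ito and P. J. Forrester, \emph{A bilateral extension of the
$q$-Selberg integral}. Trans. Amer. Math. Soc. \textbf{369} (2017), 2843--2878;
arXiv:1309.0001.

\bibitem{Kad} K. W. J. Kadell, \emph{A simple proof of an Aomoto-type extension
of Askey's last conjectured Selberg $q$-integral}. J. Math. Anal. Appl.
\textbf{261} (2001), 419--440.

\bibitem{LPSZ} R. Lodin, A. Popolitov, Sh. Shakirov, and M. Zabzine,
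\emph{Solving $q$-Virasoro constraints}. Lett. Math. Phys. \textbf{110} (2020),
179--210; arXiv:1810.00761.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd edition. Oxford University Press, 1995.

\bibitem{Ok-CM} A. Okounkov, \emph{(Shifted) Macdonald polynomials:
$q$-integral representation and combinatorial formula}. Compositio Math.
\textbf{112} (1998), 147--182.

\bibitem{Ok-TG} A. Okounkov, \emph{$BC$-type interpolation Macdonald
polynomials and binomial formula for Koornwinder polynomials}. Transform.
Groups \textbf{3} (1998), 181--207.

\bibitem{Ols-GT} G. Olshanski, \emph{Macdonald polynomials and extended
Gelfand--Tsetlin graph}. Selecta Math. (N.S.) \textbf{27} (2021), paper 41;
arXiv:2007.06261.

\bibitem{Ols} G. Olshanski, \emph{Macdonald-level extension of beta ensembles
and large-$N$ limit transition}. Comm. Math. Phys. \textbf{385} (2021),
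595--631; arXiv:2007.06264.

\bibitem{Ols-Markov} G. Olshanski, \emph{Infinite-dimensional $q$-Jacobi Markov
processes}. arXiv:2502.20813.

\bibitem{St} J. V. Stokman, \emph{Multivariable big and little $q$-Jacobi
polynomials}. SIAM J. Math. Anal. \textbf{28} (1997), 452--480.

\bibitem{StK} J. V. Stokman and T. H. Koornwinder, \emph{Limit transitions for
$BC$ type multivariable orthogonal polynomials}. Canad. J. Math. \textbf{49}
(1997), 373--404.

\bibitem{Zen} Y. Zenkevich, \emph{Generalized Macdonald polynomials, spectral
duality for conformal blocks and AGT correspondence in five dimensions}.
J. High Energy Phys. (2015), no.~5, paper 131; arXiv:1412.8592.

\end{thebibliography}

\end{document}
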